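\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Symmetric algebras of flat submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An injective map of flat modules induces injective maps of tensor algebras and of
exterior algebras. We show that the corresponding statement for symmetric algebras is
false in every positive characteristic, even for flat submodules of a free module. More
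generally, a strict polynomial functor in characteristic $p$ preserves injective maps of
flat modules over all rings if and only if its socle is $p$-restricted.
\end{abstract}

\maketitle

\section{Introduction}

The tensor algebra $T(M)$, the exterior algebra $\Lambda(M)$ and the symmetric algebra
$S(M)$ of a module $M$ over a commutative ring were studied systematically by Micali
\cite{Mi}. Lazard took up the case of flat modules in his thesis \cite{La}. All three
constructions preserve surjective maps, and none of them preserves injective maps in
general. The natural setting in which to expect injectivity is the following one.

\begin{Definition}
A \emph{flat inclusion} over a ring $R$ is an injective homomorphism $\varphi:M\to N$ of
flat $R$-modules; its cokernel is not required to be flat. A functor $G$ \emph{preserves
flat inclusions} over $R$ if $G(\varphi)$ is injective for every such $\varphi$.
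\end{Definition}

For two of the three algebras the situation is classical.

\begin{theorem}[cf.\ Lazard 1969 \cite{La}]\label{classical}
The tensor algebra and the exterior algebra preserve flat inclusions over every
commutative ring.
\end{theorem}

This leaves the following question. To the best of our knowledge it goes back to
Lazard's thesis, and we know of no answer in the literature.

\begin{Question}
Let $\varphi:M\to N$ be an injective homomorphism of flat modules over a commutative
ring $R$. Is $S(\varphi):S(M)\to S(N)$ injective?
\end{Question}

There is a good deal of evidence for a positive answer. If $R$ contains $\mathbb{Q}$,
then the symmetric power $S^d$ is a direct summand of the tensor power $T^d$, and the
answer is yes. It is also yes if $M$ is projective, by McCoy's theorem \cite{Mc}, and if
$R$ is reduced or Noetherian. In characteristic $p$, a positive answer would imply that
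the Frobenius functor preserves flat inclusions. Over Noetherian rings much more than
this is known: Peskine and Szpiro \cite{PS} proved that the Frobenius functor preserves
finite resolutions by finitely generated projective modules, and Marley and Webb
\cite{MW} extended their theorem to all finite flat resolutions. For modules which are
not flat, on the other hand, symmetric powers are known to behave badly in
characteristic $p$. The example closest to this paper is due to Eisenbud, Huneke and
Ulrich \cite{EHU}. They embed a principal ideal $Rz$ of an Artinian ring in $R^2$ in such
a way that the $p$-th power of the image of $z$ vanishes in $S(R^2)$, although
$z^p\neq 0$.

We show that the answer to the Question is no, and that the failure can be total. For
every field $k$ of characteristic $p>0$ we construct a local $k$-algebra $B$ of Krull
dimension zero and a flat inclusion $\varphi:M\to N$ over $B$ such that
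\[
S^d(M)\neq 0\quad\text{and}\quad S^d(\varphi)=0\qquad\text{for all } d\geq p
\]
(Theorem \ref{main}). The bound $d\geq p$ is best possible. There is also a
counterexample in which $N$ is free (Theorem \ref{free}). It follows that the theorem of
Marley and Webb fails over non-Noetherian rings already in flat dimension one. Finally,
the single map $\varphi$ suffices to decide the analogous question for every strict
polynomial functor (Theorem \ref{functors}).

The idea of the construction is as follows. As in \cite{EHU}, we use vectors whose
coordinates have square zero. Such a vector cannot generate a free module, because its
coordinates generate a nilpotent ideal. So we use a sequence of vectors, with ideals of
coordinates $\mathfrak{d}_1,\mathfrak{d}_2,\dots$ whose annihilators become smaller and
smaller. As in almost ring theory \cite{GR}, smallness is measured by the roots
$s_j=t^{1/2^j}$ of an element $t$. What we need is
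\begin{equation}\label{wanted}
s_j\mathfrak{d}_{j+1}\subseteq\mathfrak{d}_j,\qquad s_j^2\,(0:\mathfrak{d}_j)=0,\qquad
t\neq 0 .
\end{equation}
The difficulty is to show that these conditions are consistent. The first of them puts
many square-zero elements into an ideal generated by few, and the pigeonhole principle
then forces long products to vanish. However, each use of this condition consumes a
factor $s_j$, and $t$ contains only $2^j$ such factors. We exploit this by means of a
result from proof complexity, due to Beame, Cook, Edmonds, Impagliazzo and Pitassi
\cite{BCEIP}: the pigeonhole principle has no Nullstellensatz proof of small degree.

Section 2 contains the background on flat modules and on the pigeonhole principle. In
Section 3 we prove the positive results mentioned above, which show where a
counterexample has to be sought.

In Section 4 we construct a ring satisfying (\ref{wanted}). In Section 5 we answer the
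Question, and in Section 6 we treat arbitrary polynomial functors.

All rings are commutative and have an identity, and all direct limits are filtered. The
annihilator of an ideal $I$ is denoted by $(0:I)$, and the residue field at a prime
$\mathfrak{p}$ by $k(\mathfrak{p})$. If $R$ has prime characteristic $p$, then $R^{(e)}$
denotes $R$ regarded as an $R$-algebra through $r\mapsto r^{p^e}$. We write
$F^e(M)=R^{(e)}\otimes_RM$, regarded as a module over the ring $R^{(e)}=R$, and $F=F^1$.
Thus $F^e$ raises the entries of a matrix to the power $p^e$.

\section{Preliminary Results}

We begin with the structure theorem for flat modules.

\begin{theorem}[Govorov \cite{Go}, Lazard \cite{La}]\label{GL}
A module is flat if and only if it is a direct limit of free modules of finite rank.
\end{theorem}

The functors $T^d$, $\Lambda^d$ and $S^d$ commute with direct limits and with base
change. By Theorem \ref{GL}, they take flat modules to flat modules. The following
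standard proposition contains Theorem \ref{classical}.

\begin{prop}\label{standard}
Let $\varphi:M\to N$ be a flat inclusion and let $d\geq 1$. Then
\begin{itemize}
\item[(i)] $T^d(\varphi)$ and $\Lambda^d(\varphi)$ are injective;
\item[(ii)] $\Ker S^d(\varphi)$ is annihilated by $d!$.
\end{itemize}
\end{prop}
\begin{proof}
(i): The map $T^d(\varphi)$ is a composite of $d$ maps, each obtained by tensoring
$\varphi$ with a flat module. The antisymmetrization $\Lambda^d(M)\to T^d(M)$ is
injective for free modules, hence for flat modules by Theorem \ref{GL}. So
$\Lambda^d(\varphi)$ is injective too.

(ii): Let $\eta:S^d\to T^d$ be the symmetrization. If $S^d(\varphi)(w)=0$, then
$\eta(w)=0$ by (i). Projecting back to $S^d(M)$ gives $d!\,w=0$.
\end{proof}

Next we turn to the pigeonhole principle. A \emph{partial map} $f$ from $X$ to $H$ is a
map from a subset $\dom f\subseteq X$ to $H$. We write $|f|$ for the cardinality of
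$\dom f$. If $x\notin\dom f$ and $h\in H$, then $f\cup\{x\mapsto h\}$ denotes the
extension of $f$ which sends $x$ to $h$.

\begin{Definition}[\cite{BCEIP}; see also \cite{Bu}]\label{designdef}
Let $X$ and $H$ be finite sets. A \emph{design of degree $n$} from $X$ to $H$ is an
integer valued function $\lambda$ on the partial maps $f$ from $X$ to $H$ with
$|f|\leq n$, such that
\begin{itemize}
\item[(i)] $\lambda(\emptyset)=1$;
\item[(ii)] $\lambda(f)=0$ if $f$ is not injective;
\item[(iii)] $\lambda(f)=\sum_{h\in H}\lambda(f\cup\{x\mapsto h\})$ whenever $|f|<n$ and
$x\in X\setminus\dom f$.
\end{itemize}
\end{Definition}

A design imitates a random injection of $X$ into $H$, as long as no more than $n$
elements of $X$ are inspected. The point of the next theorem is that $H$ does not depend
on $X$. We include a short proof.

\begin{theorem}[Beame--Cook--Edmonds--Impagliazzo--Pitassi 1998 \cite{BCEIP}]\label{design}
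Let $n\geq 1$ and let $H$ be a set with $n(n+1)/2$ elements. For every finite set $X$
there is a design of degree $n$ from $X$ to $H$.
\end{theorem}
\begin{proof}
Take $H=\{(m,i)\mid 1\leq i\leq m\leq n\}$. We work in the free abelian group on the
words in the alphabet $H$. On words of length at least $i$, let $\partial_i$ be the
operator which deletes the $i$-th letter. Let $z_0$ be the empty word. For
$1\leq m\leq n$ we construct a linear combination $z_m$ of words of length $m$ without
repeated letters, involving only letters $(m',i)$ with $m'\leq m$, such that
\begin{equation}\label{faces}
\partial_iz_m=z_{m-1}\qquad\text{for all } 1\leq i\leq m .
\end{equation}

Suppose that $z_0,\dots,z_{m-1}$ have been constructed, and let $U$ be a non-empty subset
of $\{1,\dots,m\}$. From a word of length $m-|U|$ we form a word of length $m$ by writing
its letters, in order, in the positions outside $U$, and writing $(m,l)$ in each position
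$l\in U$. Let $z_m^U$ be the result of applying this operation linearly to $z_{m-|U|}$.
No word in $z_m^U$ has a repeated letter, since the letters $(m,l)$ are new. Put
\[
z_m=\sum_{U\neq\emptyset}(-1)^{|U|+1}z_m^U .
\]
Fix $i$. If $U\neq\emptyset$ and $i\notin U$, then
$\partial_iz_m^U=\partial_iz_m^{U\cup\{i\}}$. Indeed, both sides have the letters
$(m,l)$, $l\in U$, in the same positions, and by (\ref{faces}) for $z_{m-|U|}$ both have
$z_{m-|U|-1}$ in the remaining positions. These terms cancel in pairs, which leaves
$\partial_iz_m=\partial_iz_m^{\{i\}}=z_{m-1}$.

Now order $X$ linearly. If $\dom f=\{x_1<\dots<x_m\}$, let $\lambda(f)$ be the
coefficient of the word $f(x_1)\cdots f(x_m)$ in $z_m$. Conditions (i) and (ii) of
Definition \ref{designdef} hold by construction, and (iii) is (\ref{faces}) read
coefficient by coefficient.
\end{proof}

\section{Some results on flat inclusions}

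The results of this section are not needed for the counterexample, and we expect that
they are at least partly known. They explain why our ring is neither reduced nor
Noetherian, and why our submodule is not projective. The first lemma is an analogue of
the vanishing of the top $\Tor$ against the residue field, proved for local Gaussian
rings in \cite[Section 3]{DT}.

\begin{lemma}\label{minimal}
If $\varphi:M\to N$ is a flat inclusion over $R$ and $\mathfrak{p}$ is a minimal prime of
$R$, then $\varphi\otimes k(\mathfrak{p})$ is injective.
\end{lemma}
\begin{proof}
After localizing, we may assume that $R$ is local with nil maximal ideal $\mathfrak{p}$.
Let $z\in M$ satisfy $\varphi(z)\in\mathfrak{p}N$. Then $\varphi(z)\in IN$ for a finitely
generated ideal $I\subseteq\mathfrak{p}$. As $I$ is nilpotent, there is an $a\neq0$ with
$aI=0$. Hence $\varphi(az)=0$, and so $az=0$. Flatness of $M$ gives
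$z\in(0:a)M\subseteq\mathfrak{p}M$.
\end{proof}

To pass from the residue fields to the ring we use the next lemma.

\begin{lemma}\label{nilradical}
Let $P$ be a flat module over a ring $R$ with nilradical $\mathcal{N}$. If
$w\in\mathfrak{p}P$ for every minimal prime $\mathfrak{p}$, then $w\in\mathcal{N}P$.
\end{lemma}
\begin{proof}
Assume that $w\notin\mathcal{N}P$. By Zorn's lemma there is a radical ideal
$\mathfrak{a}$ which is maximal among the radical ideals with $w\notin\mathfrak{a}P$.
Suppose that $ab\in\mathfrak{a}$ with $a,b\notin\mathfrak{a}$, and let $\mathfrak{b}$ and
$\mathfrak{c}$ be the radicals of $\mathfrak{a}+aR$ and $\mathfrak{a}+bR$. Then
$\mathfrak{b}\cap\mathfrak{c}=\mathfrak{a}$. By maximality and flatness,
$w\in\mathfrak{b}P\cap\mathfrak{c}P=\mathfrak{a}P$, which is false. So $\mathfrak{a}$ is
prime. It contains a minimal prime, and this contradicts the hypothesis.
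\end{proof}

\begin{prop}\label{positive}
Let $\varphi:M\to N$ be a flat inclusion over $R$ and let $d\geq1$. Then $S^d(\varphi)$
is injective in each of the following cases:
\begin{itemize}
\item[(i)] multiplication by $d!$ is injective on the nilradical $\mathcal{N}$ of $R$;
\item[(ii)] $R$ is Noetherian;
\item[(iii)] $M$ is projective.
\end{itemize}
\end{prop}
\begin{proof}
Put $P=S^d(M)$ and $K=\Ker S^d(\varphi)$.

(i): Let $w\in K$ and let $\mathfrak{p}$ be a minimal prime. By Lemma \ref{minimal},
$S^d(\varphi)\otimes k(\mathfrak{p})$ is injective, so $w$ vanishes in
$P\otimes k(\mathfrak{p})$. This module contains $P/\mathfrak{p}P$, since $P$ is flat.
Thus $w\in\mathfrak{p}P$, and Lemma \ref{nilradical} gives
$w\in\mathcal{N}P\cong\mathcal{N}\otimes P$. Multiplication by $d!$ is injective on this
module, so $w=0$ by Proposition \ref{standard}(ii).

(ii): If $K\neq0$, choose $w\in K$ whose annihilator is a prime $\mathfrak{p}$. We may
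assume that $R$ is local with maximal ideal $\mathfrak{p}$. Since $\mathfrak{p}$ is
finitely generated and $P$ is flat, $w$ lies in the submodule $(0:\mathfrak{p})\otimes P$
of $P$. In particular $(0:\mathfrak{p})\neq0$, so $k(\mathfrak{p})$ embeds in $R$. The
module $C=\Coker\varphi$ has flat dimension at most one, so $\Tor_1(C,-)$ preserves
injections (cf.\ \cite[Section 3]{DT}). Hence $\Tor_1(C,k(\mathfrak{p}))=0$, and
$\varphi\otimes k(\mathfrak{p})$ is injective. As $(0:\mathfrak{p})$ is a vector space
over $k(\mathfrak{p})$, the map
$(0:\mathfrak{p})\otimes P\to(0:\mathfrak{p})\otimes S^d(N)\subseteq S^d(N)$ is
injective. Thus $w=0$, a contradiction.

(iii): After adding a projective module to both $M$ and $N$, we may assume that $M$ is
free. By taking direct limits, first in $M$ and then in $N$, we may assume that both are
free of finite rank. For each maximal minor $\Delta$ of $\varphi$ there is a map
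$\psi:N\to M$ with $\psi\varphi=\Delta\cdot\mathrm{id}$, so $\Delta^dK=0$. Hence $K$ is
annihilated by a power of the ideal of maximal minors. This ideal has zero annihilator by
McCoy's theorem \cite{Mc}, and $K$ lies in a free module. So $K=0$.
\end{proof}

\section{Nilpotent ideals with small annihilators}

In this section $k$ is an arbitrary field. Let $V$ be the monoid algebra over $k$ with
basis $t^b$, where $b$ runs through the non-negative elements of $\mathbb{Z}[1/2]$. For
$j\geq1$ put $s_j=t^{1/2^j}$. We will use repeatedly that
\begin{equation}\label{divides}
s_js_{j+1}\cdots s_{l-1}\ \text{ divides }\ s_j^2\qquad\text{for all } l\geq j .
\end{equation}

Choose pairwise disjoint finite sets $X_j=H_j\sqcup\{*_j\}$ for $j\geq1$, where $H_j$ has
$2^j(2^j+1)/2$ elements. By Theorem \ref{design} we can fix, for every $j\geq 1$, a
design $\lambda_j$ of degree $2^j$ from $X_{j+1}$ to $H_j$. Let $A$ be the polynomial
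ring over $V$ in the variables
\[
y_x\quad(x\in X_j,\ j\geq1)\qquad\text{and}\qquad
u_{xh}\quad(x\in X_{j+1},\ h\in H_j,\ j\geq1).
\]
By a \emph{monomial} we mean the product of some $t^b$ with a monomial in these
variables. The monomials form a $k$-basis of $A$. Let $J\subseteq A$ be the ideal
generated by $t^2$, by all $y_x^2$ and $u_{xh}^2$, and by the elements
\begin{equation}\label{relation}
\rho_x=s_jy_x-\sum_{h\in H_j}u_{xh}y_h\qquad(x\in X_{j+1},\ j\geq1).
\end{equation}
We abbreviate $c_j=y_{*_j}$, and for a finite set $E$ of positive integers we put
\[
\sigma_E=t\prod_{j\in E}c_j .
\]

The next lemma is the heart of the construction. It shows that no product of distinct
elements $c_j$, however long, annihilates $t$ modulo $J$.

\begin{lemma}\label{survive}
For every finite set $E$ of positive integers, $\sigma_E\notin J$.
\end{lemma}
\begin{proof}
We construct a $k$-linear map $\ell:A\to k$ with $\ell(\sigma_E)=1$ and $\ell(J)=0$.

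By a \emph{placement} we mean a sequence $f=(f_j)_{j\geq1}$, where $f_j$ is a partial map
from $X_{j+1}$ to $H_j$ and $f_j=\emptyset$ for all large $j$. To a placement we attach
the Laurent monomial
\[
\mu_f=\sigma_E\prod_{j\geq1}\ \prod_{x\in\dom f_j}
\frac{u_{x\,f_j(x)}\,y_{f_j(x)}}{s_j\,y_x}.
\]
The variables $u_{xh}$ which occur in $\mu_f$ determine $f$. We record the exponents in
$\mu_f$.
\begin{itemize}
\item[(a)] For $x\in X_{j+1}$ and $h\in H_j$, the exponent of $u_{xh}$ is $1$ if
$x\in\dom f_j$ and $f_j(x)=h$, and is $0$ otherwise.
\item[(b)] The exponent of $t$ is $1-\sum_j|f_j|/2^j$.
\item[(c)] For $x\in X_j$, the exponent of $y_x$ is $\alpha_f(x)-\beta_f(x)$. Here
$\alpha_f(x)$ is the cardinality of $f_j^{-1}(x)$ if $x\in H_j$, while $\alpha_f(*_j)$ is
$1$ if $j\in E$ and $0$ otherwise. The number $\beta_f(x)$ is $1$ if $j\geq2$ and
$x\in\dom f_{j-1}$, and is $0$ otherwise.
\end{itemize}
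Call $f$ \emph{admissible} if $\mu_f$ has no negative exponent, that is, if $\mu_f\in A$.
In that case (b) gives $|f_j|\leq2^j$ for all $j$, so that $\lambda_j(f_j)$ is defined.
We put
\[
\ell(\mu_f)=\prod_{j\geq1}\lambda_j(f_j)\in k
\]
for admissible $f$, and we let $\ell$ vanish on all other monomials. Almost all factors
of the product are $1$. The empty placement gives $\ell(\sigma_E)=1$.

If $\ell(\mu_f)\neq0$, then every $f_j$ is injective. Therefore
\begin{equation}\label{alpha}
\ell(\mu_f)\neq0\quad\Longrightarrow\quad\alpha_f(x)\leq1\ \text{ for all } x .
\end{equation}
Together with (a), (b) and (c), this shows that $\ell$ vanishes on every monomial
divisible by $t^2$, by some $y_x^2$ or by some $u_{xh}^2$. It remains to prove that
$\ell(\nu\rho_x)=0$ for every monomial $\nu$, every $j\geq1$ and every $x\in X_{j+1}$.
In other words, we must show that
\begin{equation}\label{goal}
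\ell(\nu s_jy_x)=\sum_{h\in H_j}\ell(\nu u_{xh}y_h).
\end{equation}

{\bf Case 1.} $\nu$ is divisible by $u_{xh'}$ for some $h'\in H_j$.

Each monomial $\nu u_{xh}y_h$ has total degree at least $2$ in the variables
$u_{xh''}$, $h''\in H_j$. By (a) it is not of the form $\mu_g$, so the right hand side of
(\ref{goal}) is zero. Suppose that $\nu s_jy_x=\mu_f$. Then $x\in\dom f_j$ by (a), so
$\beta_f(x)=1$. Since $y_x$ divides $\mu_f$, we get $\alpha_f(x)\geq2$ from (c). By
(\ref{alpha}), the left hand side is zero as well.

{\bf Case 2.} $\nu$ is not divisible by any $u_{xh'}$ with $h'\in H_j$.

For a placement $f$ with $x\notin\dom f_j$ and for $h\in H_j$, let $f^h$ be the placement
obtained by replacing $f_j$ with $f_j\cup\{x\mapsto h\}$. By the definition of $\mu_f$,
\begin{equation}\label{move}
\nu s_jy_x=\mu_f\quad\Longleftrightarrow\quad\nu u_{xh}y_h=\mu_{f^h}.
\end{equation}
If none of the monomials in (\ref{goal}) is attached to a placement, then both sides are
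zero. So assume that one of them is. If $\nu s_jy_x=\mu_f$, then $x\notin\dom f_j$ by
(a). If $\nu u_{xh}y_h=\mu_g$, then $g_j(x)=h$ by (a), so $g=f^h$ for a placement $f$
with $x\notin\dom f_j$. In either case (\ref{move}) shows that there is an $f$ with
$x\notin\dom f_j$ such that
\[
\nu s_jy_x=\mu_f\qquad\text{and}\qquad\nu u_{xh}y_h=\mu_{f^h}\ \text{ for all } h\in H_j .
\]
All these monomials lie in $A$, so $f$ and all the $f^h$ are admissible. In particular
$|f_j|+1\leq2^j$. Definition \ref{designdef}(iii) now gives
\[
\lambda_j(f_j)=\sum_{h\in H_j}\lambda_j(f_j\cup\{x\mapsto h\}),
\]
and multiplying by $\prod_{i\neq j}\lambda_i(f_i)$ yields (\ref{goal}).
\end{proof}

We can now construct the ring that we need. Elements of $A$ and their images in a
quotient ring will be denoted by the same letters.

\begin{theorem}\label{ring}
There is a quotient ring $B$ of $A/J$ with the following properties, where
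$\mathfrak{d}_j\subseteq B$ is the ideal generated by the $y_x$ with $x\in X_j$:
\begin{itemize}
\item[(i)] $t\neq0$ in $B$;
\item[(ii)] $B$ is local with residue field $k$, and its maximal ideal is nil;
\item[(iii)] $s_j\mathfrak{d}_{j+1}\subseteq\mathfrak{d}_j$ for all $j\geq1$;
\item[(iv)] $s_j^2\,(0:\mathfrak{d}_j)=0$ for all $j\geq1$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{survive} and Zorn's lemma, there is an ideal $I\supseteq J$ of $A$ which is
maximal among the ideals containing none of the elements $\sigma_E$. Put $B=A/I$. Then
every $\sigma_E$ is non-zero in $B$, and every non-zero ideal of $B$ contains some
$\sigma_E$.

Since $t=\sigma_\emptyset$, we have (i). The non-zero $k$-algebra $B$ is generated by
nilpotent elements, which gives (ii). The relations (\ref{relation}) give (iii).

(iv): Let $b\in(0:\mathfrak{d}_j)$. For every $l\geq j$ we have
$s_j\cdots s_{l-1}c_l\in\mathfrak{d}_j$ by (iii). Hence $s_j^2c_l\in\mathfrak{d}_j$ by
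(\ref{divides}), and
\[
s_j^2b\,c_l=0\qquad\text{for all } l\geq j .
\]
If $s_j^2b\neq0$, then $\sigma_E\in s_j^2bB$ for some $E$. Choose $l\geq j$ outside $E$.
Then $\sigma_{E\cup\{l\}}=\sigma_Ec_l=0$ in $B$, a contradiction.
\end{proof}

\section{Symmetric algebras of flat submodules}

From now on $k$ is a field of characteristic $p>0$, and $B$ is the ring of Theorem
\ref{ring}. For $j\geq1$ let $M_j=B$, and let $N_j$ be the free $B$-module with basis
$(e_x)_{x\in X_j}$. Define $\varphi_j:M_j\to N_j$ and $g_j:N_j\to N_{j+1}$ by
\[
\varphi_j(1)=\sum_{x\in X_j}y_xe_x,\qquad
g_j(e_h)=s_j\sum_{x\in X_{j+1}}u_{xh}e_x\ \ (h\in H_j),\qquad g_j(e_{*_j})=0 .
\]
By (\ref{relation}),
\[
g_j\varphi_j(1)=s_j\sum_{x\in X_{j+1}}\Big(\sum_{h\in H_j}u_{xh}y_h\Big)e_x
=s_j^2\,\varphi_{j+1}(1).
\]
So the maps $\varphi_j$ induce a homomorphism $\varphi:M\to N$ between the direct limits
\[
M=\varinjlim\big(M_1\xrightarrow{s_1^2}M_2\xrightarrow{s_2^2}\cdots\big),\qquad
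N=\varinjlim\big(N_1\xrightarrow{g_1}N_2\xrightarrow{g_2}\cdots\big).
\]
This notation is fixed for the rest of the paper.

\begin{lemma}\label{phi}
The following statements hold.
\begin{itemize}
\item[(i)] $\varphi$ is a flat inclusion.
\item[(ii)] For every $d\geq1$, the module
$T^d(M)=\varinjlim\big(B\xrightarrow{s_1^{2d}}B\xrightarrow{s_2^{2d}}\cdots\big)$ is
non-zero.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Both modules are direct limits of free modules. The kernel of $\varphi$ is the
direct limit of the modules $\Ker\varphi_j=(0:\mathfrak{d}_j)$ along the maps $s_j^2$.
These maps are zero by Theorem \ref{ring}(iv).

(ii): Choose $j$ with $2^j\geq4d$. The element $1$ of the $j$-th term has image
$(s_j\cdots s_{l-1})^{2d}$ in the $l$-th term. By (\ref{divides}) this image divides
$s_j^{4d}$, which divides $t$. So it is non-zero for every $l\geq j$, by Theorem
\ref{ring}(i).
\end{proof}

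The answer to the Question follows at once.

\begin{theorem}\label{main}
For every field $k$ of characteristic $p>0$ there are a local $k$-algebra $B$ of Krull
dimension zero and an injective homomorphism $\varphi:M\to N$ of countably presented flat
$B$-modules such that $S^d(M)\neq0$ and $S^d(\varphi)=0$ for all $d\geq p$.
\end{theorem}
\begin{proof}
Since each $M_j$ is free of rank one, $S^d(M)=T^d(M)$. This module is non-zero by Lemma
\ref{phi}. In the polynomial ring $S(N_j)$ we have
\[
\varphi_j(1)^p=\sum_{x\in X_j}y_x^pe_x^p=0 .
\]
Hence $S^d(\varphi_j)=0$ for all $d\geq p$ and all $j$, and
$S^d(\varphi)=\varinjlim S^d(\varphi_j)=0$.
\end{proof}

\begin{cor}\label{factorial}
Let $R$ be a ring and let $d\geq1$. Then $S^d$ preserves flat inclusions over every
$R$-algebra if and only if $d!$ is a unit in $R$.
\end{cor}
\begin{proof}
If $d!$ is a unit, use Proposition \ref{standard}(ii). Otherwise $R$ has a residue field
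$k$ of characteristic $p$ with $0<p\leq d$, and Theorem \ref{main} applies.
\end{proof}

Over a Noetherian ring $R$ of characteristic $p$, every module $C$ of finite flat
dimension satisfies $\Tor_i^R(R^{(e)},C)=0$ for all $i,e\geq1$
\cite[Theorem 1.1]{MW}. The next corollary shows that the Noetherian hypothesis is needed
even in the first non-trivial case.

\begin{cor}\label{frobenius}
The $B$-module $C=\Coker\varphi$ has flat dimension one, and $\Tor_1^B(B^{(e)},C)\neq0$
for every $e\geq1$.
\end{cor}
\begin{proof}
The entries of $F^e(\varphi_j)$ are the elements $y_x^{p^e}=0$, so $F^e(\varphi)=0$. As
$\varphi$ gives a flat resolution of $C$ of length one, we obtain
\[
\Tor_1^B(B^{(e)},C)=F^e(M)=\varinjlim\big(B,\,s_j^{2p^e}\big)\cong T^{p^e}(M).
\]
This is non-zero by Lemma \ref{phi}(ii). In particular $C$ is not flat.
\end{proof}

By Proposition \ref{positive}(iii), the smaller module in a counterexample cannot be
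projective. We now show that the larger one can be free.

\begin{theorem}\label{free}
There is a flat submodule $P$ of a free $B$-module $Q$ of countable rank such that
$S^d(P)\to S^d(Q)$ is not injective for any $d\geq p$.
\end{theorem}
\begin{proof}
Choose a surjection $\pi:Q'\to N$ with $Q'$ free of countable rank, and put
$P'=\pi^{-1}(\varphi(M))$. The module $\Ker\pi$ is flat because $Q'$ and $N$ are flat.
So $P'$, being an extension of $M$ by $\Ker\pi$, is flat. Since $Q'/P'\cong C$, the kernel
of $F(P')\to F(Q')$ is $\Tor_1^B(B^{(1)},C)$, which is non-zero by Corollary
\ref{frobenius}.

For every $B$-module $Y$ there is a natural map $F(Y)\to S^p(Y)$, given by
$b\otimes z\mapsto bz^p$. It is injective for free modules, and hence for flat modules by
Theorem \ref{GL}. Therefore the kernel of $S^p(P')\to S^p(Q')$ contains an element
$w\neq0$. Now put $P=P'\oplus Be$ and $Q=Q'\oplus Be$, where $Be$ is free of rank one.
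Then $S(P)$ is the polynomial ring $S(P')[e]$, and $we^{d-p}$ is a non-zero element of
the kernel of $S^d(P)\to S^d(Q)$.
\end{proof}

\begin{Remark}
Regard $P\subseteq Q$ as abelian Lie algebras. Theorem \ref{free} then shows that an
inclusion of Lie algebras which are flat as modules need not induce an injection of
universal enveloping algebras.
\end{Remark}

\section{Polynomial functors with restricted socle}

In this section we explain the difference between $\Lambda^d$ and $S^d$ by determining
all the polynomial functors which preserve flat inclusions. Fix $d\geq1$, and let
$\mathcal{P}_d$ be the category of homogeneous strict polynomial functors of degree $d$
on finite dimensional $k$-vector spaces, with finite dimensional values \cite{FS}.

A functor $G\in\mathcal{P}_d$ acts on matrices by homogeneous polynomials of degree $d$
in their entries, and these polynomials can be evaluated over any $k$-algebra $R$. Thus
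$G$ defines a functor on free $R$-modules of finite rank, with
$G(R^n)=R\otimes_kG(k^n)$. By Theorem \ref{GL} it has an essentially unique extension to
flat $R$-modules which commutes with direct limits, and we denote this extension by $G$
again. For $T^d$, $\Lambda^d$ and $S^d$ we recover the usual functors. If $G'$ is a
subfunctor of $G$, then $G'(Y)\to G(Y)$ is injective for every flat module $Y$, since it
is a direct limit of split injections.

The simple objects of $\mathcal{P}_d$ are the functors $L(\mu)$, indexed by their highest
weights, which are the partitions $\mu=(\mu_1\geq\mu_2\geq\cdots)$ of $d$. We extend each
partition by zeros. The Frobenius twist $G^{(1)}$ of a functor $G$ acts on a matrix by
first raising its entries to the power $p$ and then applying $G$.

\begin{Definition}
The partition $\mu$ and the functor $L(\mu)$ are \emph{$p$-restricted} if
$\mu_i-\mu_{i+1}<p$ for all $i\geq1$.
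\end{Definition}

Every partition can be written uniquely as $\mu=\mu'+p\mu''$, where $\mu'$ and $\mu''$
are partitions and $\mu'$ is $p$-restricted. We need the following known results. Part
(i) is in \cite{FS}. Part (ii) is the theorem of Clausen and James (see
\cite[Section 6.4]{Gr}), and part (iii) is Steinberg's tensor product theorem (see
\cite[II.3.16--3.17]{Ja}). Both are formulated for strict polynomial functors in
\cite{To}.

\begin{theorem}[\cite{FS}, \cite{Gr}, \cite{Ja}, \cite{To}]\label{known}
The following statements hold in $\mathcal{P}_d$.
\begin{itemize}
\item[(i)] Every object has finite length, $G(k^d)\neq0$ whenever $G\neq0$, and $T^d$ is
an injective object.
\item[(ii)] If $\mu$ is $p$-restricted, then $L(\mu)$ embeds in $T^d$.
\item[(iii)] If $\mu=\mu'+p\mu''$ with $\mu'$ $p$-restricted, then
$L(\mu)\cong L(\mu')\otimes L(\mu'')^{(1)}$.
\end{itemize}
\end{theorem}

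The next lemma extends Theorem \ref{main} to all simple functors which are not
$p$-restricted.

\begin{lemma}\label{simple}
If $L\in\mathcal{P}_d$ is simple and not $p$-restricted, then $L(M^{\oplus d})\neq0$ and
$L(\varphi^{\oplus d})=0$.
\end{lemma}
\begin{proof}
Since $L$ is homogeneous of degree $d$, it takes multiplication by $s_j^2$ on
$M_j^{\oplus d}$ to multiplication by $s_j^{2d}$. Hence
\[
L(M^{\oplus d})=\varinjlim\big(B\otimes_kL(k^d),\,s_j^{2d}\big)\cong T^d(M)\otimes_kL(k^d),
\]
which is non-zero by Lemma \ref{phi}(ii) and Theorem \ref{known}(i).

By Theorem \ref{known}(iii), $L\cong L(\mu')\otimes L(\mu'')^{(1)}$ with $L(\mu'')$ of
positive degree. Every entry of the matrix $\varphi_j^{\oplus d}$ has $p$-th power zero,
and a homogeneous functor of positive degree takes a zero matrix to a zero matrix. So
$L(\mu'')^{(1)}(\varphi_j^{\oplus d})=0$. Thus $L(\varphi_j^{\oplus d})=0$ for all $j$,
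and the same holds in the limit.
\end{proof}

\begin{theorem}\label{functors}
For $G\in\mathcal{P}_d$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ preserves flat inclusions over every $k$-algebra;
\item[(ii)] the homomorphism $G(\varphi^{\oplus d})$ of $B$-modules is injective;
\item[(iii)] every simple subfunctor of $G$ is $p$-restricted;
\item[(iv)] $G$ embeds in a finite direct sum of copies of $T^d$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): The map $\varphi^{\oplus d}$ is a flat inclusion by Lemma
\ref{phi}(i).

(ii)$\Rightarrow$(iii): Suppose that $L\subseteq G$ is simple and not $p$-restricted. By
Lemma \ref{simple}, $L(M^{\oplus d})$ is a non-zero submodule of $G(M^{\oplus d})$ on
which $G(\varphi^{\oplus d})$ vanishes.

(iii)$\Rightarrow$(iv): By Theorem \ref{known}(ii), the socle of $G$ embeds in
$(T^d)^{\oplus r}$ for some $r$. Since $T^d$ is injective, this embedding extends to a
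morphism $G\to(T^d)^{\oplus r}$. The kernel of this morphism has finite length and meets
the socle trivially, so it is zero.

(iv)$\Rightarrow$(i): For a flat inclusion $\psi$ over a $k$-algebra, the map $G(\psi)$
is a restriction of $T^d(\psi)^{\oplus r}$. The latter is injective by Proposition
\ref{standard}(i).
\end{proof}

We conclude with the classical examples. Let $S_\mu$ and $W_\mu$ be the Schur functor and
the Weyl functor of highest weight $\mu$. Thus $S_{(d)}=S^d$ and
$S_{(1,\dots,1)}=\Lambda^d$, while $W_{(d)}$ is the $d$-th divided power.

\begin{cor}
The Schur functor $S_\mu$ preserves flat inclusions over every ring of characteristic $p$
if and only if $\mu$ is $p$-restricted. The Weyl functor $W_\mu$ does so for every $\mu$.
\end{cor}
\begin{proof}
Apply Theorem \ref{functors} with $k=\mathbb{F}_p$. The socle of $S_\mu$ is $L(\mu)$
\cite[II.2.3--2.4]{Ja}. By its construction in \cite{ABW}, $W_\mu$ is a subfunctor of a
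tensor product of exterior powers, and hence of $T^d$.
\end{proof}

\end{document}
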